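\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}\nolimits}
\newcommand{\Hom}{\mathop{\mathrm{Hom}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\D}{\mathcal D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\begin{document}
\title{Hilbert's Theorem 90 for automorphism groups of universal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C|k$ be an extension of algebraically closed fields of infinite transcendence degree and let $G$ be its automorphism group. The admissible $C$-semilinear representations of $G$ were described by Rovinsky for $k=\overline{\Q}$.

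We classify them for every $k$. (i) In positive characteristic Hilbert's Theorem 90 holds literally: they are direct sums of copies of $C$. (ii) In characteristic $0$ the irreducible ones are the Schur functors of $\Omega^1_{C|k}$. The finitely generated ones form a category equivalent to that of finite-dimensional modules over an explicit category built from finite sets and the ring $k\otimes k$.

For uncountable $k$ of characteristic $0$, e.g. $k=\mathbb C$, we also solve the non-linear problem. (iii) Any admissible $G$-field extension of $C$ with fixed field $k$ is a union of function fields of invariant subschemes in projectivizations of the above representations. (iv) An arbitrary endofunctor of the category of $k$-varieties and dominant rational maps acts on dominant maps to affine spaces through their jets of bounded order at finitely many points.
\end{abstract}
\maketitle

\section{Introduction}
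\subsection{Goals}
Let $k$ be an algebraically closed field, $C$ be an algebraically closed extension of $k$ of infinite transcendence degree, and $G=\Aut(C|k)$. For an intermediate field $L$ put $G_L=\Aut(C|L)$. The subgroups $G_L$ with $L$ finitely generated over $k$ form a base of neighbourhoods of the identity. An action of $G$ is {\sl smooth} if its stabilizers are open. A smooth $C$-semilinear representation $V$ of $G$ is {\sl admissible} if $\dim_{C^U}V^U<\infty$ for every open subgroup $U$.

Such a $V$ assigns a vector bundle to the generic point of every $k$-variety, functorially for dominant rational maps. No continuity or algebraicity in these maps is required. Our aim is to find all admissible $V$, and then to treat arbitrary fibrations in place of vector bundles.

\subsection{Motivation}
In characteristic $0$, pure motives over $k$ and Chow groups of $0$-cycles give smooth linear representations of $G$ \cite{repr}. Rovinsky's programme is to study them by embedding them into irreducible semilinear representations. His conjecture that the simple homotopy invariant ones embed into the tensor algebra of $\Omega^1_{C|k}$ implies Bloch's conjecture, cf. \cite{pgl} and \cite[\S4.1]{H90}.

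The semilinear side of the programme asks what distinguishes the summands of this tensor algebra. Smoothness does not, as there may be a continuum of other smooth irreducible representations (loc.\ cit.). We show that admissibility does, over any $k$. In \cite{H90} the semilinear problem is approached by restricting to the symmetric group of a transcendence base, and we return to this restriction in \S\ref{last}. The embedding conjecture itself is not proved here.

\subsection{Basic notation}
For a smooth $G$-set $V$ put $V(L)=V^{G_L}$. Thus $C(L)$ is the perfect closure of $L$. Tuples $x,z,\ldots\in C^n$ are {\sl independent} over $L$ if their coordinates, taken together, are algebraically independent over $L$. A single such tuple is {\sl generic} over $L$. By default $L=k$. If $x,f\in C^n$ are generic and $v\in V(k(x))$, we put $v(f)=gv$ for any $g\in G$ with $gx=f$.

A plain $\otimes$ between two fields is taken over $\Z$. Tensor powers of a vector space are taken over its field of scalars. Set
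\[\m=\ker(C\otimes C\to C),\qquad B=k\otimes k,\qquad \n=\ker(B\to k),\qquad \Omega=\Omega^1_{C|k},\]
with $C$ and $k$ acting through the left factors. The ideal $\m$ is generated by the elements $\partial h=1\otimes h-h\otimes 1$. We write $[q]=\{1,\dots,q\}$, and $S^\lambda$ for the Schur functor of a partition $\lambda$.

\subsection{Hilbert's theorem 90}
We use the classical theorem in the following form, cf. \cite[Proposition 1.1, Lemma 3.1]{H90}.

\begin{proposition}\label{90}
{\rm (a)} If a group $\Gamma$ acts on a field $K$ and semilinearly on a $K$-vector space $M$, then $K\otimes_{K^\Gamma}M^\Gamma\to M$ is injective.

{\rm (b)} If $V$ is a smooth $C$-semilinear representation of $G$ and $L'|L$ is an algebraic extension in $C|k$, then $V(L')=C(L')\otimes_{C(L)}V(L)$.
\end{proposition}

Part (b) is Speiser's theorem for the absolute Galois groups of $L$ and $L'$. It shows that $V$ is spanned by the spaces $V(k(x))$ for generic $x\in C^n$, $n\ge1$, and that admissibility can be checked on these spaces.

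The closest earlier work is \cite{pgl,adm}, in characteristic $0$. For admissible $V$ and $n\ge2$, the space $V(k(x))$ is shown there to be the generic fibre of a $\mathrm{PGL}_{n+1}(k)$-sheaf on $\mathbb P^n$, and its irreducible subquotients under $\mathrm{PGL}_{n+1}(k)$ are found with the help of the Borel--Tits theorem. For $k=\overline\Q$ the structure of $V$ itself is obtained in \cite{adm}. This includes parts (i), (ii) of Theorem \ref{zero} below and the exactness of $\Hom(\m^{\otimes q},-)$. We know of no proof of these statements for another algebraically closed $k$.\footnote{To our recollection, an early preprint version of \cite{H90} announced a generalization of the description of the irreducible objects in characteristic $0$. The later version does not contain it, and assumes $k=\overline\Q$ where that description is used (\S4.2, item 2).} Our arguments do not rely on these results.

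\subsection{Results}
\begin{theorem}\label{p}
If $k$ has characteristic $p>0$, then $V=C\otimes_kV^G$ for every admissible $V$.
\end{theorem}

In characteristic $0$ the answer involves a $k$-linear category $\D$. Its objects are the integers $q\ge0$, and the morphisms from $q$ to $r$ are
\[\D(q,r)=\bigoplus_{\varphi:[q]\to[r]}B_{\varphi,1}\otimes_k\dots\otimes_kB_{\varphi,r},\qquad
B_{\varphi,j}=\begin{cases}B&\text{if }j\in\varphi([q]),\\ \n&\text{otherwise.}\end{cases}\]
The composition is $(\psi;(c_l)_l)\circ(\varphi;(b_j)_j)=(\psi\varphi;(c_l\prod_{\psi(j)=l}b_j)_l)$. A {\sl $\D$-module} is a contravariant $k$-linear functor $q\mapsto E_q$ to $k$-vector spaces. It is {\sl finite-dimensional} if $\bigoplus_qE_q$ is.

A morphism $(\varphi;b)$ defines a $G$-equivariant $C$-linear map
\begin{equation}\label{action}
\m^{\otimes q}\to\m^{\otimes r},\qquad a_1\otimes\dots\otimes a_q\mapsto\bigotimes_{j=1}^r\Big(b_j\prod_{\varphi(i)=j}a_i\Big).
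\end{equation}
So the spaces $H_q(V)=\Hom(\m^{\otimes q},V)$ of equivariant $C$-linear maps form a $\D$-module $H(V)$.

\begin{theorem}\label{zero}
Let $k$ have characteristic $0$.
\begin{itemize}
\item[(i)] The irreducible admissible representations are the $S^\lambda\Omega$, one for each partition $\lambda$. Every admissible representation is the union of its subrepresentations of finite length.
\item[(ii)] An admissible representation of finite length is a quotient of a finite direct sum of representations $(\m/\m^s)^{\otimes q}$.
\item[(iii)] The functor $H$ is an equivalence from the category of admissible representations of finite length to the category of finite-dimensional $\D$-modules.
\end{itemize}
\end{theorem}

For $k=\overline\Q$ one has $\n=\n^2$, so $\n$ acts by zero on finite-dimensional modules and one is left with finite sets and surjections. This should be compared with the description of polynomial representations of the Witt algebra in \cite{SST}. For other $k$ the derivations of $k$ produce new extensions (Example \ref{ext}).

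We turn to the non-linear problem. Call a smooth $G$-field extension $\Phi|C$ {\sl admissible} if $\Phi^U$ is finitely generated over $k$ for every open subgroup $U$. Such a field attaches to each variety $X$ a fibration over $X$, up to birational equivalence. It is a birational counterpart of a natural bundle in differential geometry. The next theorem plays the part of the finite order theorems of Palais--Terng \cite{PT} and Epstein--Thurston \cite{ET}.

\begin{theorem}\label{fields}
Let $k$ be uncountable of characteristic $0$, and let $\Phi|C$ be an admissible $G$-field extension with $\Phi^G=k$. Then each finite subset of $\Phi$ lies in a $G$-invariant subextension isomorphic to the function field of a $G$-invariant integral closed subscheme of $\mathrm{Proj}\,\mathrm{Sym}_CV$, where $V$ is admissible of finite length. In particular, $\Phi$ itself has this form if it is generated by finitely many $G$-orbits.
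\end{theorem}

This is deduced from a statement about {\sl all} endofunctors of the category of irreducible $k$-varieties and dominant rational maps. Examples are symmetric powers, conjugation by an automorphism of $k$, the projectivized tangent bundle, spaces of jets of curves, and their composites.

For a field embedding $\sigma:C\to F$ put $\m_\sigma=\ker(F\otimes C\to F)$. The {\sl $s$-jet} of $h\in C$ at $\sigma$ is the class of $1\otimes h$ modulo $\m_\sigma^{s+1}$. A polynomial function on a vector space means a finite sum of multilinear forms restricted to the diagonal.

\begin{theorem}\label{functors}
Let $k$ be uncountable of characteristic $0$. Let $L\mapsto\Phi_L$ be any functor from the category of finitely generated field extensions of $k$ to itself, and let $\Phi$ be the smooth $G$-field $\varinjlim_{L\subset C}\Phi_L$. Let $x\in C^n$ be generic and $a\in\Phi_{k(x)}$.

Then there are finitely many field embeddings $\sigma_i:C\to\overline\Phi$, an integer $s$, and maps $P,Q:C^n\to\Phi$ with the following properties. The values $P(f)$ and $Q(f)$ are polynomial functions, over $\overline\Phi$, of the $s$-jets of $f_1,\dots,f_n$ at the $\sigma_i$. For every generic $f$ one has $Q(f)\ne0$ and $a(f)=P(f)/Q(f)$.
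\end{theorem}

If the functor preserves finite extensions, then $\Phi$ is algebraic over the field generated by the elements $a$ covered by this theorem.

In characteristic $0$ the proofs follow a common plan. We show that $c\mapsto v(x+cz)$ is polynomial, or rational, in $c\in\Q$ for sufficiently many $v$. Polarization then gives multi-additive maps defined on all of $C^q$. Finally, the finiteness assumption forces these maps to be differential operators.

\section{Lattices and polynomial maps}
\subsection{Invariant lattices}
Here the characteristic is arbitrary. Let $K=k(x_1,\dots,x_n)$ be the function field of $\mathbb P^n\supset\mathbb A^n$, and let $M$ be a finite-dimensional $K$-vector space.

A {\sl lattice} is a family $\Lambda=(\Lambda_D)$ of $\mathcal O_D$-lattices in $M$, indexed by the prime divisors $D\subset\mathbb P^n$, such that a fixed basis of $M$ is a basis of almost all $\Lambda_D$. Lattices form a metric space under
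\[\dist(\Lambda,\Lambda')=\sum_D\deg D\cdot\mathrm{length}\,\frac{\Lambda_D+\Lambda'_D}{\Lambda_D\cap\Lambda'_D}.\]
Semilinear automorphisms of $M$ lying over affine transformations are isometries. Let $\Lambda(\mathbb A^n)\subseteq M$ be the intersection of the $\Lambda_D$ over all $D$ meeting $\mathbb A^n$. It spans $M$ over $K$.

Let $t\in(k^\times)^n$ act on $K$ by $x_i\mapsto t_ix_i$. Let $\phi_m$ be the $k$-endomorphism $x_i\mapsto x_i^m$ of $K$. Then
\begin{equation}\label{comm}t\phi_m=\phi_mt^m.\end{equation}

\begin{lemma}\label{bounded}
Let a subgroup $\Gamma\subseteq(k^\times)^n$ act semilinearly on $M$. Suppose that $\phi_2$ and $\phi_3$ lift to semilinear operators on $M$ which take bases to bases and satisfy \eqref{comm} for $t\in\Gamma$. Then the $\Gamma$-orbit of any lattice is bounded.
\end{lemma}
\begin{proof}
The endomorphism $\phi_m$ comes from a finite morphism $\pi:\mathbb P^n\to\mathbb P^n$ with $\deg\pi^*D=m\deg D$. Put $(\phi_m\Lambda)_D=\mathcal O_D\cdot\phi_m(\Lambda_{\pi(D)})$. This operation on lattices multiplies distances by $m$.

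Fix $\Lambda$, and put $\delta(t)=\dist(t\Lambda,\Lambda)$ and $a_m=\dist(\phi_m\Lambda,\Lambda)$. By \eqref{comm},
\[m\,\delta(t^m)=\dist(t\phi_m\Lambda,\phi_m\Lambda)\le\delta(t)+2a_m .\]
Since $t=t^3t^{-2}$, we get $\delta(t)\le\delta(t^3)+\delta(t^2)\le\frac56\delta(t)+a_2+\frac23a_3$. Hence $\delta(t)\le6a_2+4a_3$.
\end{proof}

The next lemma is a version of Schlichting's theorem. The argument follows Wagner \cite{Wagner}.

\begin{lemma}\label{fixed}
Let a group $\Gamma$ of affine transformations act semilinearly on $M$, with a bounded orbit $\mathcal X$ of lattices. Then $\Gamma$ fixes a lattice. For any fixed lattice $\Lambda$, the space $\Lambda(\mathbb A^n)$ is a union of finite-dimensional $\Gamma$-invariant $k$-subspaces.
\end{lemma}
\begin{proof}
Let $I$ be the intersection of a non-empty finite set of members of $\mathcal X$. Put $\mu(I)=\max_{A\in\mathcal X}\dist(I+A,A)$, and let $\mathcal X(I)$ be the set of $A$ where the maximum is attained. Call $I$ small if $\mu(I)$ takes its least possible value $\mu$. For small $I$ put
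\[N(I)=\bigcap_{A\in\mathcal X(I)}(I+A).\]
This is a lattice, since it lies between two lattices.

Let $I$ be small and $I'\subseteq I$ be another such intersection. Then $I'$ is small. For $A\in\mathcal X(I')$ we have $\mu=\dist(I'+A,A)\le\dist(I+A,A)\le\mu$, so $A\in\mathcal X(I)$ and $I'+A=I+A$. Thus $N(I')\supseteq N(I)$. The lattices $N(I)$ therefore form an upward directed, $\Gamma$-invariant family.

There is an integer-valued degree function on lattices with $\deg N'=\deg N+\dist(N,N')$ whenever $N\subseteq N'$. It is bounded on $\mathcal X$, and $\deg N(I)\le\deg A+\mu$ for $A\in\mathcal X(I)$. So the family has a greatest element, and this element is fixed by $\Gamma$.

The last assertion follows by bounding the order of the pole at infinity.
\end{proof}

We shall also use the following remark.
\begin{itemize}
\item[$(*)$] If a finite subset $\Sigma$ of an abelian group satisfies $m\Sigma=\Sigma$ for all $m\ge1$, then $\Sigma\subseteq\{0\}$. In particular, an invertible matrix conjugate to all its positive powers is unipotent.
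\end{itemize}
Indeed, the elements of $\Sigma$ are torsion, so they are all killed by some $m$.

\subsection{Polynomial maps}
Let the characteristic be $0$. A map $P$ between $\Q$-vector spaces is {\sl polynomial} of degree $\le d$ if $c\mapsto P(f+cg)$ is a polynomial of degree $\le d$ in $c\in\Q$ for all $f,g$. By interpolation, $P$ is then an ordinary polynomial of degree $\le d$ on each finite-dimensional subspace.

If the source is $C^n$, polarization gives a canonical expression
\[P(f)=\sum_{q\le d}\ \sum_{i_1,\dots,i_q}\beta_{i_1\dots i_q}(f_{i_1},\dots,f_{i_q})\]
with multi-additive maps $\beta_{i_1\dots i_q}$ on $C^q$. We call them the {\sl polar forms} of $P$. For a subfield $L$, their values on $L^q$ are $\Q$-linear combinations of the values of $P$ on $L^n$.

The following lemma uses the self-correction formula of low degree testing \cite{RS}, with generic points in place of random ones.

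\begin{lemma}\label{extend}
Let $L$ be finitely generated over $k$. Let $v$ be a function, with values in a $\Q$-vector space, on the set of tuples in $C^n$ generic over $L$. Suppose that $c\mapsto v(x+cz)$ is a polynomial of degree $\le d$ on $\Q$ whenever $x,z$ are independent over $L$. Then $v$ extends uniquely to a polynomial map $P$ on $C^n$. For any $z$ generic over $L(f)$,
\begin{equation}\label{formula}
P(f)=\sum_{j=1}^{d+1}\lambda_jv(f+jz),\qquad\lambda_j=(-1)^{j-1}\binom{d+1}j.
\end{equation}
\end{lemma}
\begin{proof}
A polynomial map vanishing at $f+cz$ for all $c\ne0$ vanishes at $f$. This gives uniqueness.

One has $\sum_j\lambda_jp(j)=p(0)$ for polynomials $p$ of degree $\le d$. So for $z,z'$ independent over $L(f)$,
\[\sum_i\lambda_iv(f+iz)=\sum_{i,j}\lambda_i\lambda_jv(f+iz+jz')=\sum_j\lambda_jv(f+jz').\]
Comparing two choices of $z$ with a third, we see that \eqref{formula} does not depend on $z$. It equals $v(f)$ when $f$ is generic over $L$. Finally, for $z,z'$ independent over $L(f,g)$,
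\[P(f+cg)=\sum_j\lambda_jv\big((f+jz)+c(g+jz')\big),\]
and this is a polynomial of degree $\le d$ in $c$.
\end{proof}

\section{Structure of admissible semilinear representations of $G$}
Let $V$ be admissible and let $L\subset C$ have finite transcendence degree over $k$. Every $k$-endomorphism of $L$ extends to an element of $G$, and so acts on $V(L)$. By Proposition \ref{90}(b), $V(L)$ is finite-dimensional over $C(L)$ and this operator takes bases to bases.

\subsection{Proof of Theorem \ref{p}}
Let $k'\subset C$ be algebraically closed of finite transcendence degree over $k$, and let $x\in C\smallsetminus k'$. Let $K$ be the perfect closure of $k'(x)$ and put $M=V(K)$. The group $k'^\times$ and the $k'$-endomorphisms $\phi_m$, $m\ge1$, act on $M$ and satisfy \eqref{comm}. Fix a prime $\ell\ne p$. Let $\Gamma\subset k'^\times$ be the group of $\ell$-primary roots of unity, and put $E=M^\Gamma$.

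{\it Step 1: $M=K\otimes_{k'}E$.} Choose a basis $e$ of $M$. Choose $y=x^{1/p^r}$ so that the matrices of $\phi_2,\phi_3,\phi_\ell$ in this basis have entries in $k'(y)$. Let $M_0$ be the $k'(y)$-span of $e$. The basis $\phi_\ell^je$ of $M_0$ is fixed by the $\ell^j$-th roots of unity, so $\Gamma$ preserves $M_0$.

Lemmas \ref{bounded} and \ref{fixed}, applied over $k'$, show that $M_0$ is spanned by finite-dimensional $k'$-linear representations of $\Gamma$. These are diagonalizable. So $M$ has a basis $(v_i)$ of eigenvectors, with characters $\chi_i\in\Hom(\Gamma,k'^\times)=\Z_\ell$.

The eigenvectors of $\Gamma$ in $K$ are the monomials $cx^a$ with $a\in\Z[1/p]$. Hence the set $\Sigma$ of classes of the $\chi_i$ in $\Z_\ell/\Z[1/p]$ does not depend on the eigenbasis. The eigenbasis $(\phi_mv_i)$ has characters $m\chi_i$, so $m\Sigma=\Sigma$ for all $m$. By $(*)$, the $v_i$ become invariant after multiplication by monomials. As $K^\Gamma=k'$, the claim follows.

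{\it Step 2: $k'^\times$ acts trivially on $E$.} The operators $\phi_m$ preserve $E$ and are bijective on it. By \eqref{comm}, any $t\in k'^\times$ is conjugate in $\mathrm{GL}(E)$ to all its positive powers. It is therefore unipotent, hence of finite order, hence conjugate to $1$.

{\it Step 3: $E\subseteq V(k')$.} Let $v\in E$, and let $g\in G_{k'}$ be such that $gx$ is transcendental over $k'(x)$. Put $t=gx/x$ and $k''=\overline{k'(t)}$, so that $x\notin k''$. Step 2 for $k''$ shows that $v$ is fixed by an element of $G_{k''}$ sending $x$ to $tx$. This element agrees with $g$ on $k'(x)$, so $gv=v$. Every element of $G_{k'}$ has the form $g_1g_2^{-1}$ with $g_1,g_2$ of this kind, so $v\in V(k')$.

Thus $V(\overline{k'(x)})$ is spanned by $V(k')$. By induction on the transcendence degree, $V$ is spanned by $V(k)=V^G$. Proposition \ref{90}(a) completes the proof. \qed

\medskip
From now on $k$ has characteristic $0$.

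\subsection{Multi-additive maps}
\begin{proposition}\label{generation}
An admissible $V$ is spanned over $C$ by the values of $G$-equivariant multi-additive maps $C^q\to V$, $q\ge0$.
\end{proposition}
\begin{proof}
Let $x\in C^n$ be generic. By Lemma \ref{bounded}, the diagonal torus has bounded orbits on the lattices in $V(k(x))$, and so does each of its conjugates. These conjugates generate the affine group $\mathrm{Aff}_n(k)$, which is therefore a product of finitely many of them \cite[Proposition 2.2]{Borel}. So $\mathrm{Aff}_n(k)$ has bounded orbits, and it fixes a lattice $\Lambda$ by Lemma \ref{fixed}. It suffices to treat the vectors $v\in\Lambda(\mathbb A^n)$.

Let $z\in C^n$ be generic over $k(x)$, and let $\Lambda'$ be an $\mathrm{Aff}_{2n}(k)$-invariant lattice in $V(k(x,z))$. The images of $v$ under the translations of $\mathbb A^{2n}$ span a finite-dimensional $k$-space, since the translations of $z$ fix $v$. The divisors $D$ for which this space is not contained in $\Lambda'_D$ form a finite set stable under all translations. None of them can meet $\mathbb A^{2n}$. Hence $v\in\Lambda'(\mathbb A^{2n})$, and $v$ lies in a finite-dimensional representation $E$ of $\mathrm{Aff}_{2n}(k)$.

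The transformation $u_c:(x,z)\mapsto(x+cz,z)$ is conjugate to all its positive powers, so it is unipotent on $E$. The map $c\mapsto\log u_c$ is additive, so $u_c=\exp(c\log u_1)$ on $E$ for $c\in\Q$. Thus $v(x+cz)=u_cv$ is a polynomial in $c\in\Q$. By equivariance the same holds, with the same degree, for every independent pair.

Lemma \ref{extend} extends $f\mapsto v(f)$ to a polynomial map $C^n\to V$, which is equivariant by uniqueness. Its polar forms are equivariant, and $v$ is a sum of their values.
\end{proof}

A multi-additive map $\beta$ from $C^q$ to a $C$-vector space extends to a $C$-multilinear map on $(C\otimes C)^q$, where $h\in C$ is identified with $1\otimes h$. We say that $\beta$ has {\sl finite order} if, for some $s$, this extension vanishes whenever one argument lies in $\m^s$. We say that $\beta$ is {\sl finite} if, in addition, the maps $h\mapsto\beta(c_1h_1,\dots,c_qh_q)$ for $c\in k^q$ span a finite-dimensional $k$-space.

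\begin{proposition}\label{order}
Every equivariant multi-additive map $\beta$ from $C^q$ to an admissible $V$ is finite.
\end{proposition}
\begin{proof}
Let $h\in C^q$ be generic. The map $\beta$ is determined by the vector $\beta(h)/(h_1\cdots h_q)\in V(k(h))$, and this vector is fixed by $(\Q^\times)^q$. By Proposition \ref{90}(a), all such maps form a finite-dimensional $k$-space. It remains to bound the order, say in the first argument.

Let $x\in C$ be transcendental over $k(h)$, and put
\[w_j=\beta(x^jh_1,h_2,\dots,h_q)\in V(k(x,h)).\]
There is a unique relation $\sum_{j=0}^sp_jw_j=0$ with $p_j\in k(x,h)$, $p_s=1$ and $s$ minimal. The substitution $h_i\mapsto2h_i$ doubles every $w_j$, so it fixes the $p_j$. Hence $p_j\in k(x)$.

Put $p(x,T)=\sum_jp_jT^j$. The substitutions $x\mapsto x+1$ and $x\mapsto2x$, together with uniqueness, give
\[p(x+1,T+1)=p(x,T),\qquad p(2x,2T)=2^sp(x,T).\]
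The first identity says that $p\in k[T-x]$. The second then gives $p=(T-x)^s$. Thus
\[\beta\big((\partial x)^sh_1,h_2,\dots,h_q\big)=0\]
for all generic $(x,h)$. The left side is a polynomial map of $(x,h)$, so it vanishes on all of $C^{q+1}$. Polarizing in $x$, we see that $\beta$ vanishes when its first argument is a multiple of some $\partial x_1\cdots\partial x_s$. These products generate $\m^s$.
\end{proof}

Since $C\otimes C=C\oplus\m$, an equivariant multi-additive map $C^q\to V$ is the same as a collection of {\sl components} in $H_{|S|}(V)$, one for each $S\subseteq[q]$. The space $H_q(V)$ consists of those maps which vanish when some argument equals $1$.

Let $E_\lambda$ be the irreducible right $k[\Sy_r]$-module attached to a partition $\lambda$ of $r$, so that $S^\lambda\Omega=E_\lambda\otimes_{k[\Sy_r]}\Omega^{\otimes r}$. The following facts are known (cf. \cite{pgl,adm}), and they now have a short proof.

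\begin{lemma}\label{schur}
The representation $S^\lambda\Omega$ is admissible and irreducible. One has $H_r(S^\lambda\Omega)=E_\lambda$ and $H_q(S^\lambda\Omega)=0$ for $q\ne r$.
\end{lemma}
\begin{proof}
Let $x\in C^q$ be generic. Extend it to a transcendence base. Permuting the added elements shows that $\Omega^{\otimes r}(k(x))=(\Omega^1_{k(x)|k})^{\otimes r}$, which gives admissibility.

Let $\beta\in H_q(\Omega^{\otimes r})$. The tensor $\beta(x)$ is fixed by each substitution $x_i\mapsto x_i+1$, so it has constant coefficients. It is doubled by each $x_i\mapsto2x_i$, so every $dx_i$ occurs exactly once in each of its terms. Therefore $H_q(\Omega^{\otimes r})$ is $0$ for $q\ne r$ and $k[\Sy_r]$ for $q=r$. This computes $H(S^\lambda\Omega)$.

A non-zero subrepresentation $V'$ of $S^\lambda\Omega$ has $H(V')\ne0$ by Proposition \ref{generation}. Then $H_r(V')=E_\lambda$, and so $V'=S^\lambda\Omega$.
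\end{proof}

\subsection{Representations attached to $\D$-modules}
The functor $H$ on smooth semilinear representations has a left adjoint
\[\Theta(E)=E\otimes_\D\m^{\otimes\bullet}.\]
Explicitly, $\Theta(E)$ is the quotient of $\bigoplus_qE_q\otimes_k\m^{\otimes q}$ by the relations $e\alpha\otimes a=e\otimes\alpha a$ for the morphisms $\alpha$ of $\D$.

Fix a transcendence base $\Psi$ of $C|k$. Let $Y$ be the $k$-vector space with basis $(y_x)_{x\in\Psi}$.

\begin{lemma}\label{theta}
The simple finite-dimensional $\D$-modules are the modules $H(S^\lambda\Omega)=E_\lambda$. For a finite-dimensional $\D$-module $E$, the map
\begin{equation}\label{explicit}
C\otimes_k\bigoplus_pE_p\otimes_{k[\Sy_p]}Y^{\otimes p}\to\Theta(E),\qquad e\otimes y_{x_1}\otimes\dots\otimes y_{x_p}\mapsto e\otimes\partial x_1\otimes\dots\otimes\partial x_p,
\end{equation}
is bijective. The functor $\Theta$ is exact on finite-dimensional modules, and $\Theta(E_\lambda)=S^\lambda\Omega$. In particular, $\Theta(E)$ is admissible and has the same length as $E$.
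\end{lemma}
\begin{proof}
Choose $s\ge1$ with $E_q=0$ for all $q\ge s$.

Say that $(\varphi;b)\in\D(q,r)$ is of the first kind if some $b_j$ lies in $\n$, and of the second kind if $q>r$. These morphisms span an ideal $\mathcal N$. The quotient $\D/\mathcal N$ has endomorphism algebras $k[\Sy_r]$ and no other morphisms.

We claim that $\mathcal N$ acts nilpotently on $E$. A composite of such morphisms which acts non-trivially passes only through objects $<s$. So it has fewer than $s$ consecutive factors of the second kind. If it is long enough, it has at least $s^2$ factors of the first kind, and then it has the form $(\varphi;b)\in\D(q,r)$ with some $b_j\in\n^s$. If $b_j=n_1\cdots n_s$ with $n_i\in\n$, this morphism factors through the object $r+s-1\ge s$: put $n_2,\dots,n_s$ in new places, and then multiply them into the $j$-th place. So the composite acts by zero, as claimed.

It follows that a simple $E$ is an irreducible $\Sy_r$-module placed in degree $r$, with $\mathcal N$ acting by zero. With Lemma \ref{schur} this gives the first assertion.

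Let $\mathfrak a$ be the ideal of $B[y_x\mid x\in\Psi]$ generated by $\n$ and the $y_x$. Formula \eqref{action} also defines an action of $\D$ on the tensor powers of $\mathfrak a$ over $k$. A pure tensor in $\m^{\otimes q}$ with one factor in $\m^s$ comes from $\m^{\otimes(q+s-1)}$. So $\Theta(E)$ is unchanged if $\m$ is replaced by $\m/\m^s$, and the same remark applies to $\mathfrak a$.

The substitution $y_x\mapsto\partial x$ identifies $C\otimes_kB[y_x\mid x\in\Psi]$ with the subring $C\otimes k[\Psi]$ of $C\otimes C$. As $C$ is a filtered union of \'etale $k[\Psi]$-algebras, it induces an isomorphism $C\otimes_k\mathfrak a/\mathfrak a^s\cong\m/\m^s$. Hence
\[\Theta(E)\cong C\otimes_k(E\otimes_\D\mathfrak a^{\otimes\bullet}).\]
From $\mathfrak a=\n\oplus\bigoplus_{i>0}B\otimes_k\mathrm{Sym}^iY$ we obtain, functorially in $r$,
\[\mathfrak a^{\otimes r}=\bigoplus_p\D(p,r)\otimes_{k[\Sy_p]}Y^{\otimes p}.\]
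Since $E\otimes_\D\D(p,-)=E_p$, the map \eqref{explicit} is bijective.

Exactness follows at once. The counit $\Theta(E_\lambda)\to S^\lambda\Omega$ replaces each $\partial x$ by $dx$, so it is an isomorphism. Finally, an extension of admissible representations is admissible, since taking invariants is left exact.
\end{proof}

\begin{lemma}\label{finite}
Let $V$ be a smooth semilinear representation and $\beta:C^q\to V$ be a finite equivariant multi-additive map. Then the values of $\beta$ span an admissible representation of finite length, with composition factors of the form $S^\lambda\Omega$.
\end{lemma}
\begin{proof}
Let $E\subseteq H(V)$ be the $\D$-submodule generated by the components of $\beta$. Each $E_p$ is finite-dimensional. Indeed, only finitely many maps $\varphi$ are involved, and multiplying the arguments of $\beta$ by elements of $B$ keeps $\beta$ in a finite-dimensional space.

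Suppose that $\beta$ kills $\m^s$ in each argument. If $p>qs$, then any map $[p]\to[r]$ with $r\le q$ has a fibre with at least $s$ elements, so $E_p=0$. Thus $E$ is finite-dimensional. The span in question is the image of $\Theta(E)\to V$, and Lemma \ref{theta} applies.
\end{proof}

\subsection{Proof of Theorem \ref{zero}}
Part (i) follows from Propositions \ref{generation}, \ref{order} and Lemmas \ref{schur}, \ref{finite}.

Let $V$ be admissible of finite length. The functor $H$ is left exact and takes irreducible admissible representations to simple modules. So $H(V)$ is finite-dimensional, of length at most that of $V$. The counit $\Theta H(V)\to V$ is surjective by Proposition \ref{generation}. Its source has the same length as $H(V)$, so it is an isomorphism.

Apply this to $V=\Theta(E)$. It shows that $\Theta$ turns the unit $E\to H\Theta(E)$ into an isomorphism. Since $\Theta$ is exact and kills no non-zero finite-dimensional module, the unit is an isomorphism. This proves (iii).

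Part (ii) follows, because $\Theta(E)$ is a quotient of $\bigoplus_{q<s}E_q\otimes_k(\m/\m^s)^{\otimes q}$ when $E_q=0$ for $q\ge s$. \qed

\begin{example}\label{ext}
An extension $0\to C\to V\to\Omega\to0$ corresponds to a $\D$-module with $E_0=E_1=k$ and $E_q=0$ for $q\ge2$. Such a module is given by a linear form on $\D(0,1)=\n$ vanishing on $\n^2$. So these extensions are classified by the derivations of $k$. They are the push-outs of $0\to C\otimes_k\Omega^1_{k|\Q}\to\Omega^1_{C|\Q}\to\Omega\to0$.
\end{example}

\section{Structure of admissible $G$-fields}
In this section $k$ is uncountable. This is used only in Proposition \ref{flow}.

\subsection{Birational actions of the affine group}
We need two results of Regeta, Urech and van Santen on the group $\mathrm{Bir}(X)$ of an irreducible $k$-variety, with its Zariski topology \cite[\S2.1, \S3]{RUS}.
\begin{itemize}
\item[(A)] The identity component of a closed subgroup is closed and has countable index.
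\item[(B)] Let $\Gamma$ be a closed connected commutative subgroup and put $K=k(X)^\Gamma$. Then $K$ is algebraically closed in $k(X)$. Let $Z$ be a $\overline K$-variety with function field $k(X)\otimes_K\overline K$. Then $\Gamma\to\mathrm{Bir}(Z)$ is continuous, and the closure of its image is a connected commutative algebraic group $A$ having a dense orbit.
\end{itemize}
In (B), Weil's regularization theorem allows us to take $Z=A$, with $A$ acting by translations. The use of (A) below to obtain connectedness also comes from \cite{RUS}.

\begin{proposition}\label{flow}
Let the abstract group $k\rtimes k^\times$ act by $k$-automorphisms on a finitely generated extension $F|k$, and denote by $u_c$ the action of $c\in k$. Then for each $a\in F$ the function $c\mapsto u_ca$ on $\Q$ is a rational function over $F$ without poles in $\Q$.
\end{proposition}
\begin{proof}
Write $F=k(X)$, and let $\Gamma$ be the closure of $\{u_c\mid c\in k\}$ in $\mathrm{Bir}(X)$. By (A), the $c$ for which $u_c$ lies in the identity component of $\Gamma$ form a non-zero subgroup of $k$. This subgroup is stable under $k^\times$, so it is all of $k$. Hence $\Gamma$ is connected and (B) applies.

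The group $A$ and its birational identification with the generic fibre are defined over a finite extension $K'$ of $K$. So $u_c$ is the translation by a point $b_c\in A(K')$. These points form a divisible, Zariski dense subgroup.

We claim that $A$ is a vector group. Let $A'$ be the largest abelian variety quotient of $A$ if $A$ is not affine, and the largest torus quotient otherwise. We must show that $A'=0$. Enlarge $K'$ so that $A'$ is defined over it, and is split if it is a torus. Let $b'_c$ be the image of $b_c$ in $A'(K')$.

The group $K'^\times/k^\times$ is free abelian. For an abelian variety, the quotient of $A'(K')$ by the $k$-points of the $K'|k$-trace is finitely generated by the Lang--N\'eron theorem, and in characteristic $0$ the trace embeds into $A'$ \cite{Conrad}. In both cases, divisibility and density give $A'=A_0\times_kK'$ for a $k$-group $A_0$, with all $b'_c\in A_0(k)$.

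An element of $k^\times$ conjugates each $u_c$ to $u_{2c}$. It preserves $K$. After extending its action to $\overline K$, we obtain $\sigma\in\Aut(\overline K|k)$ and a birational map $\alpha:\sigma^*A\dashrightarrow A$ intertwining the translations by $\sigma b_c$ and by $2b_c$. By density, $\alpha$ and its inverse are everywhere defined, and $\alpha-\alpha(0)$ is an isomorphism of groups. It induces an automorphism of $A_0\times_k\overline K$ which sends each $b'_c$ to $2b'_c$. So multiplication by $2$ is an automorphism of $A_0$, and $A_0=0$. This proves the claim.

Now $b_c=cb_1$ for $c\in\Q$. Write $a$ as a ratio of two polynomials on the vector space $A$. Translating both by $cb_1$ presents $u_ca$ as a rational function of $c$ over $F\otimes_K\overline K$, without poles in $\Q$. Its values on $\Q$ lie in $F$, so it is Galois invariant and is defined over $F$.
\end{proof}

\subsection{Numerators and denominators}
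Let $L\mapsto\Phi_L$ and $a$ be as in Theorem \ref{functors}. We regard the $\Phi_L$ as subfields of $\Phi$, so that $g\Phi_L=\Phi_{gL}$ and $\Phi_L\subseteq\Phi^{G_L}$.

\begin{proposition}\label{PQ}
Fix a generic $t\in C^n$. There are polynomial maps $P,Q:C^n\to\Phi$ such that
\begin{enumerate}
\item $Q(f)\ne0$ and $P(f)=a(f)Q(f)$ for all generic $f$;
\item for each $g\in G$ there is $\gamma_g\in\Phi^\times$ with $g(P(f))=\gamma_gP(gf)$ and $g(Q(f))=\gamma_gQ(gf)$ for all $f$, and $\gamma_g=1$ if $gt=t$;
\item if $L$ is finitely generated over $k$, then $P(L^n)$ and $Q(L^n)$ lie in a subfield of $\Phi$ finitely generated over $k$.
\end{enumerate}
\end{proposition}
\begin{proof}
Call a $\Q$-affine line (resp.\ plane) in $C^n$ {\sl free} if it is spanned by two (resp.\ three) independent tuples. Every line in a free plane is free. The group $G$ is transitive on free lines, and every affine automorphism of a free plane is induced by an element of $G$.

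Let $\{x+cz\}$ be a free line. The group $k\rtimes k^\times$ acts on $\Phi_{k(x,z)}$ through $(x,z)\mapsto(x+cz,bz)$. By Proposition \ref{flow}, the function $f\mapsto a(f)$ is rational on this line and has no poles there. Its degree $d$ is the same for all free lines.

Let $\Pi=\{x+cz+c'z'\}$ be a free plane. Write $a(x+c'z')$ as a rational function of $c'$. Apply Proposition \ref{flow}, for the action in the direction $z$ on $\Phi_{k(x,z,z')}$, to the coefficients of its numerator and denominator. We find that $a|_\Pi$ is a ratio of polynomials in $(c,c')$ whose denominator has no zeros on $\Pi$. Write it in lowest terms as $P_\Pi/Q_\Pi$. This pair is unique up to a factor in $\Phi^\times$.

The polynomials $P_\Pi,Q_\Pi$ have finitely many common zeros over $\overline\Phi$, so they remain coprime on some line of $\Pi$. The stabilizer of $\Pi$ in $G$ preserves the pair up to a factor and is transitive on the lines of $\Pi$. Hence they remain coprime on every line of $\Pi$.

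For independent $x,x'$, let $Q_l$ be the reduced denominator of $a$ on the line $l$ through them. Put
\[\rho(x,x')=Q_l(x')/Q_l(x)\in\Phi_{k(x,x')}^\times.\]
The function $\rho$ is $G$-equivariant. By the preceding paragraph, $\rho(x,x')=Q_\Pi(x')/Q_\Pi(x)$ for any free plane $\Pi\supset l$. In particular $\rho(x,x'')=\rho(x,x')\rho(x',x'')$ for independent $x,x',x''$.

For $f$ generic over $k(t)$ put $Q_t(f)=\rho(t,f)$ and $P_t(f)=a(f)Q_t(f)$. Let $x,z$ be independent over $k(t)$. Then $t,x,x+z$ span a free plane $\Pi$, and on the line $\{x+cz\}$ we have
\[(P_t,Q_t)=(P_\Pi,Q_\Pi)/Q_\Pi(t).\]
These are polynomials of degree $\le d$ in $c$. Lemma \ref{extend} extends $P_t,Q_t$ to polynomial maps on $C^n$, which we take as $P,Q$.

For independent $t,t'$ one has $(P_t,Q_t)=\rho(t,t')(P_{t'},Q_{t'})$ on the tuples generic over $k(t,t')$, and hence everywhere. Passing through a third tuple, we see that the pairs attached to any two generic tuples are proportional. This gives (1), on choosing $t'$ independent of $f$. It also gives (2), since $g(P_t(f))=P_{gt}(gf)$ and likewise for $Q$. By \eqref{formula}, the values in (3) lie in $\Phi_{L(t,z)}$ for any $z$ generic over $L(t)$.
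\end{proof}

\subsection{A rank estimate}
The next lemma replaces the first half of Proposition \ref{order}. A related passage from finite-dimensional orbits to local functionals occurs for the Witt algebra in \cite{PS}.

\begin{lemma}\label{rank}
Let $L$ be finitely generated over $k$, let $q\ge1$, and let $\beta_i:C^q\to\Phi$ be a family of $G_L$-equivariant multi-additive maps. Suppose that, for $h$ generic over $L$, the elements $\beta_i(h)$ generate a field of finite transcendence degree $d$ over $k$. Then the $\beta_i$ span a $\Phi$-vector space of dimension at most $d(d+1)^{q-1}$.
\end{lemma}
\begin{proof}
We may assume that the family is finite, with $r$ members. Put $N=\Phi\otimes C$, and view $\beta=(\beta_i)$ as a $\Phi$-multilinear map $N^q\to\Phi^r$. We have to bound the rank of $N^{\otimes q}\to\Phi^r$.

First we show that fixing all arguments but one gives a linear map of rank $\le d$. Take the first argument, and let $h'\in C^{q-1}$ be generic over $L$. Suppose that, after renumbering, the matrix $(\beta_i(f_j,h'))_{0\le i,j\le d}$ is invertible for some $f_j\in C$. Let $y$ be transcendental over $L(f,h')$. The point $(\beta_i(y,h'))_{0\le i\le d}$ satisfies a non-zero polynomial equation over $k$. By equivariance, so do all the points
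\[\Big(\beta_i(y,h')+\sum_jc_j\beta_i(f_j,h')\Big)_{0\le i\le d},\qquad c\in\Q^{d+1}.\]
These are Zariski dense in $\Phi^{d+1}$, a contradiction. The minors in question are polynomial in $h'$. So they vanish for all $h'\in C^{q-1}$, and then for all $h'\in N^{q-1}$.

The rest is linear algebra, by induction on $q$. Let $q\ge2$. By induction, each map $\beta(u,-):N^{\otimes(q-1)}\to\Phi^r$ has rank at most $d(d+1)^{q-2}$. Choose $u_0$ for which this rank $e$ is maximal. Let $N_0$ and $I_0$ be the kernel and the image of $\beta(u_0,-)$. Then $\beta(u,N_0)\subseteq I_0$ for all $u$, since otherwise $u_0+cu$ would give a larger rank for general $c$. A complement of $N_0$ is spanned by $e$ pure tensors $w$, and $\dim\beta(N,w)\le d$ for each of them. The total rank is therefore at most $e+ed$.
\end{proof}

\subsection{Proofs of Theorems \ref{functors} and \ref{fields}}
\begin{proof}[Proof of Theorem \ref{functors}]
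Take $P,Q$ from Proposition \ref{PQ}, and extend their polar forms $\Phi$-multilinearly. Let $J\subseteq\Phi\otimes C$ be the largest ideal such that all these forms vanish whenever one argument lies in $J$. By property (2), $J$ is $G$-invariant.

Fix $y\in C\smallsetminus k$, a polar form $\beta$ and an index $i$. By (2) and (3), Lemma \ref{rank} applies, with $L=k(t,y)$, to the maps
\[h\mapsto\beta(h_1,\dots,y^jh_i,\dots,h_q),\qquad j\ge0.\]
So for some non-zero $p\in\Phi[T]$ the form $\beta$ vanishes when its $i$-th argument is a multiple of $p(1\otimes y)$. Multiply these polynomials over the finitely many pairs $(\beta,i)$. We find that $1\otimes y$ satisfies a non-zero polynomial equation modulo $J$, say of degree $s$.

Put $R=\overline\Phi\otimes_\Phi((\Phi\otimes C)/J)$. Since $J$ is $G$-invariant, the identity
\[1\wedge u\wedge\dots\wedge u^s=0\quad\text{in }{\textstyle\bigwedge^{s+1}_{\overline\Phi}}R\]
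holds for the image $u$ of any element of $C\smallsetminus k$. It is polynomial in $u$, so it holds on the image of $C$, and then on all of $R$. Thus every element of $R$ is algebraic of degree $\le s$ over $\overline\Phi$.

It follows that every prime ideal of $R$ is maximal, with residue field $\overline\Phi$. By the Chinese remainder theorem there are at most $s$ of them. They correspond to embeddings $\sigma_i:C\to\overline\Phi$. Every nilpotent $u\in R$ satisfies $u^s=0$, so by polarization the $s$-th power of the nilradical vanishes. Hence $R$ is a quotient of $\prod_i(\overline\Phi\otimes C)/\m_{\sigma_i}^s$. All polar forms of $P$ and $Q$ factor through $R$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
The fields $\Phi_L=\Phi^{G_L}$ form a functor as in Theorem \ref{functors}. By Proposition \ref{90}(b), the fields $\Phi_{k(x)}$ for generic tuples $x$ span $\Phi$ over $C$. So it suffices to treat finitely many elements of these fields. Take one such element $a$, and keep the notation of the preceding proof.

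{\it Step 1: each $\sigma=\sigma_i$ is the inclusion $C\subseteq\Phi$.} For $h\in C$ let $p_h\in\Phi[T]$ be the monic minimal polynomial of $1\otimes h$ modulo $J$. It has degree $\le s$, and its roots are the $\sigma_i(h)$. One has $g(p_h)=p_{gh}$, so its coefficients lie in $\Phi_{k(h)}$.

Let $y\in C\smallsetminus k$ and $w=\sigma(y)$. If $w$ were in $k$, it would be a root of $p_h$ for every $h\in C\smallsetminus k$. This is impossible, as the $\sigma_i$ are finitely many injective maps. So $w\notin k$. The field $F=\Phi_{k(y)}(w)$ is finitely generated over $k$.

Let $j\in\{0,1\}$, let $\ell>s$ be a prime, and choose $h\in C$ with $h^\ell=y+j$. By Proposition \ref{90}(b), $\Phi_{k(h)}=\Phi_{k(y)}(h)$. So $\sigma(h)$ is an $\ell$-th root of $w+j$ of degree $<\ell$ over $F(h)$, and therefore it lies in $F(h)$. Kummer theory gives $w+j\in(y+j)^{\Z}\cdot F^{\times\ell}$.

This holds for all large $\ell$, and $F^\times/k^\times$ is free abelian. Hence $w+j$ and $y+j$ are linearly dependent in this group. In $\Omega^1_{F|k}$ we get
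\[\frac{dw}{w}=r_0\frac{dy}{y},\qquad\frac{dw}{w+1}=r_1\frac{dy}{y+1},\qquad r_0,r_1\in\Q^\times.\]
Eliminating $dw$ gives $w=r_1y/((r_0-r_1)y+r_0)$. By the first equation, $w$ has no pole outside $y=0,\infty$. So $r_0=r_1$ and $w=y$. Thus $\sigma$ is the identity on $C\smallsetminus k$, and hence on $C$. Consequently the polar forms of $P$ and $Q$ have finite order.

{\it Step 2: an admissible representation.} By Proposition \ref{PQ}(2), $\gamma$ is a cocycle which is trivial on an open subgroup. Let $\mathcal L_a$ be $\Phi$ with the twisted action $g*b=\gamma_g^{-1}g(b)$. This is a smooth one-dimensional $\Phi$-semilinear representation, and $P,Q:C^n\to\mathcal L_a$ are equivariant.

Let $\beta$ be one of their polar forms, with $q\ge1$ arguments. By Lemma \ref{rank}, the maps $h\mapsto\beta(c_1h_1,\dots,c_qh_q)$, $c\in k^q$, span a finite-dimensional $\Phi$-space. They are $G$-fixed vectors in the space of all maps $C^q\to\mathcal L_a$, and $\Phi^G=k$. By Proposition \ref{90}(a), they span a finite-dimensional $k$-space. So $\beta$ is finite.

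By Lemma \ref{finite}, the values of $P$ and $Q$ span over $C$ a representation $V_a\subseteq\mathcal L_a$ of finite length, with composition factors of the form $S^\lambda\Omega$. The element $a$ is a ratio of two vectors of $V_a$.

{\it Step 3: conclusion.} Given $a_1,\dots,a_r$, put $\mathcal L=\mathcal L_{a_1}\otimes_\Phi\dots\otimes_\Phi\mathcal L_{a_r}$. Let $V\subseteq\mathcal L$ be the image of $V_{a_1}\otimes_C\dots\otimes_CV_{a_r}$. It has finite length, with composition factors of the form $S^\lambda\Omega$, so it is admissible.

The kernel of $\mathrm{Sym}_CV\to\bigoplus_{j\ge0}\mathcal L^{\otimes j}$ is a $G$-invariant homogeneous prime ideal not containing $V$. The function field of the corresponding subscheme of $\mathrm{Proj}\,\mathrm{Sym}_CV$ is the subfield of $\Phi$ generated by the ratios of vectors of $V$. It contains $C$ and all the $a_i$.
\end{proof}

\section{Relation to symmetric groups and to linear representations}\label{last}
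Here $k$ is any algebraically closed field of characteristic $0$.

\subsection{Restriction to the symmetric group}
Let $\Psi$ be a transcendence base of $C|k$. The functor $V\mapsto V(k(\Psi))$ of \cite[\S4.2]{H90} takes smooth $C$-semilinear representations of $G$ to smooth $k(\Psi)$-semilinear representations of $\Sy_\Psi$. The last assertion below is stated there for $k=\overline\Q$.

\begin{corollary}
For admissible $V$ there is a functorial isomorphism
\[V(k(\Psi))\cong\bigoplus_pH_p(V)\otimes_{k[\Sy_p]}(\Omega^1_{k(\Psi)|k})^{\otimes p}.\]
A smooth $V$ has finitely generated restriction $V(k(\Psi))$ if and only if $V\cong\Theta(E)$ for a finite-dimensional $\D$-module $E$. If $V(k(\Psi))\cong\Omega^i_{k(\Psi)|k}$, then $V\cong\Omega^i_{C|k}$.
\end{corollary}
\begin{proof}
The map \eqref{explicit} commutes with the elements of $G$ that preserve $\Psi$. This gives the formula for $V$ of finite length. The general case follows by taking unions, since each element of $H_p(V)$ has image of finite length. The formula shows that $\Theta(E)$ has finitely generated restriction.

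Conversely, let $V(k(\Psi))$ be finitely generated. By \cite[\S3.3]{H90}, for each finite $T\subset\Psi$ its invariants under the pointwise stabilizer of $T$ are finite-dimensional over $k(T)$. They contain $V(k(T))$, so $V$ is admissible. The formula then shows that $H(V)$ is finite-dimensional, so $V$ has finite length.

In the last assertion, the dimensions of these invariants give $\sum_\lambda\dim S^\lambda(k^N)=\binom Ni$ for all $N$, where $\lambda$ runs over the composition factors of $V$. Each such $\lambda$ has at least $i$ rows and at most $i$ boxes. So there is a single factor, with $\lambda=(1^i)$.
\end{proof}

\subsection{Linear representations}
\begin{corollary}
A smooth irreducible $k$-linear representation $W$ of $G$ embeds into $\bigotimes^\bullet_C\Omega$ if and only if $C\otimes_kW$ has a non-zero admissible quotient.
\end{corollary}
\begin{proof}
Such a quotient is cyclic, so by Theorem \ref{zero} it maps onto some $S^\lambda\Omega$. The induced map $W\to S^\lambda\Omega$ is non-zero, hence injective. Conversely, if $W$ embeds into the tensor algebra, then it embeds into some $\Omega^{\otimes r}$, and its $C$-span there is admissible.
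\end{proof}

Over any $k$ of characteristic $0$, the embedding conjecture of \cite{pgl} is therefore equivalent to a finiteness statement: $C\otimes_kW$ has a non-zero admissible quotient for every simple homotopy invariant $W$. We do not address the existence of such quotients.

\end{document}
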